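# Long-Lived Majorana-Like Modes of Light in a Spectrally Monitored Array of Nonlinear Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrically driven chain of nonlinear cavities supports Majorana-like modes of light, but the qubit that they encode is destroyed by the loss of a single photon. We show that the same master equation preserves this qubit far beyond the photon lifetime if the lost photons are sorted by frequency and counted. No feedback or additional reservoir is needed. For a uniform chain with coupling $J$ and loss rate $\Gamma$, perfect detection lowers the decay rate of the qubit to about $0.34\,\Gamma^2/J$ at any length. For a dimerized chain, we prove that the lifetime grows exponentially with the length and that this growth survives weak perturbations. In a honeycomb network built from the same bonds, exponential protection persists for all detection efficiencies above a threshold smaller than one.

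---

Bardyn and İmamoğlu showed that hard-core photons in a chain of $N$ parametrically driven cavities realize Kitaev's $p$-wave wire, with a Majorana-like mode (MLM) at each end [1,2]. They also identified the main limitation of their proposal. Each lost photon flips the parity, so the Majorana qubit decoheres at a rate that grows with $N$ and cannot be used as a memory. Related edge modes have since been observed in superconducting qubits, with a lifetime still limited by single-qubit relaxation [3]. Linear bosonic chains can have edge modes whose lifetime grows with size, but these are oscillator quadratures and do not form a qubit [4].

Measuring the environment can undo decoherence [5]. Detected emission can be reversed by fast feedback [6–8], or turned into known unitary jumps by adding a monitored gain reservoir [9–11]. Closest to our setting, Paszko *et al.* recovered the edge qubits of a cluster chain from a record of its jumps [12]. Their protocol relies on jump operators that are Pauli strings, which photon loss is not.

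In this Letter, we show that the frequency of a lost photon identifies a Pauli operator applied to the array, and that sideband photons also measure the adjacent bonds. The loss therefore supplies the syndrome needed to correct it. We derive the resulting lifetime of the Majorana qubit and prove two threshold theorems, all at finite $\Gamma/J$ and without a secular approximation. To our knowledge, these are the first proofs of exponentially long storage in which the decay of the storage qubits is the only measurement made during storage.

*The model.*—In the hard-core limit and in the frame rotating at the pump frequency $\omega_p$, the master equation of Ref. [1] reads

$$
\partial_t\rho=-i[H+W,\rho]+\Gamma\sum_j\Big(b_j\rho b_j^\dagger-\tfrac12\{b_j^\dagger b_j,\rho\}\Big),\qquad H=-\sum_aJ_aS_a . \tag{1}
$$

Here $b_j=(X_j-iY_j)/2$ in terms of Pauli matrices. A bond $a=(i,j)$ carries hopping and pairing of equal amplitude, $S_a=b_i^\dagger b_j\pm b_ib_j+\mathrm{h.c.}$, so the pump phase selects $S_a=X_iX_j$ or $Y_iY_j$. The term $W=\sum_jW_j$ collects imperfections such as detunings. Each $W_j$ acts on cavity $j$ and its neighbors, may depend on time, and has norm at most $w$.

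For a chain of $XX$ bonds, the Majorana qubit occupies the ground space $S_a=1$. It is described by the left MLM $X_1$ and the parity $P=\prod_j(-Z_j)$, and the right MLM acts there as $\pm iX_1P$. At $W=0$, $\langle X_1\rangle$ decays at rate $\Gamma/2$ and $\langle P\rangle$ initially decays at rate $N\Gamma$.

We leave Eq. (1) unchanged and detect a fraction $\eta$ of the light leaving each cavity. The light is divided into time bins of length $\tau=\pi/J$, and photons are counted in the Fourier modes $e^{-2imJt}/\sqrt\tau$ of each bin, with $m\in\mathbb Z$. We call $m=0$ the carrier and the other modes sidebands, and we write $\lambda=\Gamma\tau$.

Let $V$ be the isometry that maps an initial state to the joint state of the array and all emitted light at time $t$ [13]. To a logical operator $Q$ we associate a tracked operator $\hat Q$, which is a Pauli string multiplied by a sign computed from the measurement record. Its error is

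$$
p_Q=\tfrac14\max_\psi\big\|(\hat QV-VQ)\psi\big\|^2, \tag{2}
$$

where $\psi$ runs over normalized states of the initial code space. This bounds the probability of misreading $Q$. The tracked operators below obey the same algebra as the original ones, so the Majorana qubit is recovered with process fidelity at least $1-p_{X_1}-p_P$ [14].

*Photon loss as a heralded measurement.*—Suppose that all bonds are of type $XX$, and that cavity $j$ has either one bond, of strength $J$ or $2J$, or two bonds, of strengths $J$ and $2J$. Let $\Pi_{j,m}$ project onto $-\sum_{a\ni j}J_aS_a=mJ$. This sum never vanishes, and its value determines each adjacent $S_a$. Since $X_j$ commutes with these bonds and $Y_j$ anticommutes with them,

$$
e^{iHt}b_je^{-iHt}=\sum_mL_{j,m}e^{-2imJt},\qquad L_{j,0}=\tfrac12X_j,\qquad L_{j,m\neq0}=-\tfrac i2Y_j\Pi_{j,m}. \tag{3}
$$

For $YY$ bonds, $X_j$ and $-iY_j$ exchange roles. This is a dressed-state decomposition of the kind familiar from resonance fluorescence [15], and it also appears in proposals for autonomous correction [16].

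A carrier photon thus heralds $X_j$. A sideband photon heralds $Y_j$ and measures the adjacent bonds. Each kind is emitted at rate $\Gamma/4$ in any state, because $L_{j,0}^\dagger L_{j,0}=\sum_{m\ne0}L_{j,m}^\dagger L_{j,m}=1/4$, and neither reveals the logical state. The lines in Eq. (3) are exactly orthogonal over one bin, so this description fails only at order $\lambda^2$.

*Lifetime of the Majorana qubit.*—We first take the uniform chain of Ref. [1], with $J_a=J$, $W=0$ and $N\ge2$. Let $K$ be the total number of detected photons, and $K'$ the number of detected sideband photons from cavity 1. We define $\hat P=(-1)^KP$ and $\hat X_1=(-1)^{K'}X_1$. Photons are pumped in pairs, so $\hat P$ is wrong only if a photon is missed:

$$
p_P\le(1-\eta)N\Gamma t. \tag{4}
$$

The tracked end mode decays as a single exponential. For small $\Gamma/J$ and $t$ a multiple of $\tau$, we find $V^\dagger\hat X_1V=e^{-\Gamma_Mt}X_1$ exactly, where $\Gamma_M$ is independent of $N$ and

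$$
\Gamma_M=(1-\eta)\frac\Gamma2+\frac{\pi^2+3}{12\pi}\,\frac{\Gamma^2}J+O\!\Big((1-\eta)\frac{\Gamma^2}J+\frac{\Gamma^3}{J^2}\Big) \tag{5}
$$

(see Supplemental Material, Sec. I). At $\eta=1$, the lifetime of the qubit rises from about $1/(N\Gamma)$ to $2.9\,J/\Gamma^2$. For $J=10^3\,\Gamma$, which is compatible with the circuit-QED estimates of Ref. [1], this is almost 3000 photon lifetimes.

*Exponential protection in a dimerized chain.*—The remaining errors can be located using the sideband photons of the other cavities. We let the couplings alternate between $J$ and $2J$. The MLMs are unchanged, and Eq. (3) now holds at every site. All imperfections enter through one parameter,

$$
\delta=(1-\eta)+\frac\Gamma J+\frac{\bar w}\Gamma+\frac{w^2}{\Gamma J}. \tag{6}
$$

Here $\bar w\le w$ bounds the norm of the average of $W_j$ over any bin, taken in the interaction picture of $H$.

We group the bins into steps of length $T=\lceil\kappa/\lambda\rceil\tau\approx\kappa/\Gamma$, where $\kappa$ is a large constant. The counts in each step give an estimate of every bond. These estimates and one final noiseless readout of the bonds are passed to a minimum-weight matching decoder [17], which returns the sign in $\hat X_1$ in polynomial time. We prove that there are constants $\kappa,\delta_0,c>0$ such that, for $\delta\le\delta_0$, every $N\ge2$, and every $t$ that is a multiple of $T$,

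$$
p_{X_1}\le N\Gamma t\,e^{-cN}. \tag{7}
$$

If $W$ conserves parity, Eq. (4) also holds. At $\eta=1$ we then have $p_P=0$, and the entire Majorana qubit survives for a time of order $e^{cN}/(N\Gamma)$. Lengthening the chain now protects the qubit, although the bulk heats up within a time $1/\Gamma$.

Static detunings $\mu_jb_j^\dagger b_j$ have $\bar w=0$ after a constant is dropped, because $Z_j$ averages to zero over a bin. Equation (7) therefore tolerates arbitrary detunings up to a fixed multiple of $\sqrt{\Gamma J}$, whatever the length of the chain.

*Networks with imperfect detection.*—In a chain, a missed carrier photon applies an unheralded $X_j$, which is a logical operator. This is why Eq. (4) requires nearly perfect detection. A two-dimensional network removes the requirement.

We place $N$ cavities on the vertices of a honeycomb lattice on a torus, with hexagons colored 0, 1, 2. Each bond takes the color that neither adjacent hexagon has. During step $k$, only the bonds of color $k$ mod 3 are switched on, with strength $J$. The pump phase makes them $XX$ for even $k$ and $YY$ for odd $k$. This schedule is fixed in advance. Up to a change of basis, it is that of the CSS honeycomb Floquet code [18,19], with photon loss now performing the checks.

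The initial code space is the one in which the products of $X$ and of $Y$ around every hexagon equal $+1$. Two logical qubits are carried by $X$ and $Y$ strings around the torus. Let $d$ be the length of the shortest noncontractible loop of the dual lattice, and allow one final noiseless readout of the hexagon operators. For suitable constants $\kappa,\delta_0,c>0$ and all $\delta\le\delta_0$, each of the four logical generators satisfies

$$
p_Q\le N\Gamma t\,e^{-cd}. \tag{8}
$$

A fixed nonzero fraction of the light may now be missed, and $W$ need not respect any symmetry. Each cavity loses about $\kappa/2\gg1$ photons per step, so existing thresholds for weak noise do not apply directly. Equations (7) and (8) are proved in Secs. II–IV of the Supplemental Material.

*Scope of the results.*—Our bounds cover a neighborhood of the flat-band point, not the whole topological phase. The proof yields very small values of $\delta_0$ and $c$, and we have not estimated the true thresholds. We assume hard-core cavities, ideal mode sorting without dark counts, noiseless preparation and final readout, and instantaneous switching in the network. We address storage and not braiding. An observer who discards the light sees exactly the decoherence described in Ref. [1].

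*Conclusions.*—The photon lifetime does not limit the coherence of MLMs when the lost light is spectrally resolved. The most accessible test is Eq. (5), which requires detecting only the sidebands of one end cavity. Whether the protection extends to strongly dispersive bands remains open.

---

# Supplemental Material

## I. Decay rates in the uniform chain

We derive Eqs. (4) and (5). If $W$ conserves parity, then $P$ times the parity of all emitted photons is conserved. Hence $p_P$ is the largest probability that an odd number of photons is missed. This is at most the mean number missed, which gives Eq. (4).

For the end mode, consider the detected light from cavity 1 in one bin. Let $n$ be its photon number and $B$ the annihilation operator of its carrier mode. The sideband parity is

$$
\Xi=\;:\!e^{-2n+2B^\dagger B}\!:\;=\mathbb E_\xi:\!e^{-2n+\sqrt2\,(\xi B^\dagger+\bar\xi B)}\!:\,,
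$$

where $\xi$ is a complex Gaussian variable with $\mathbb E|\xi|^2=1$. In normally ordered correlations, the output field acts as $\sqrt{\eta\Gamma}\,b_1$ [13]. One bin therefore maps an observable $O$ to

$$
V^\dagger(O\otimes\Xi)V=\mathbb E_\xi\,e^{\tau\mathcal L_\xi}O,\qquad
\mathcal L_\xi O=\mathcal L^\dagger O-2\eta\Gamma\,b_1^\dagger Ob_1+\sqrt{2\eta\Gamma/\tau}\,\big(\xi\,b_1^\dagger O+\bar\xi\,Ob_1\big), \tag{S1}
$$

where $\mathcal L$ is the generator of Eq. (1).

The span of $\{1,X_1,Y_1,Z_1\}\otimes\{1,X_2\}$ is invariant under $\mathcal L_\xi$, as in other dissipative Ising models [20]. On this space the rest of the chain drops out. The loss of cavity 2 acts as a classical flip of $X_2$ at rate $\Gamma/4$.

Two symmetries now fix the image of $X_1$, which is Hermitian. Conjugation by $Z_1Z_2$ sends $\xi\to-\xi$, so the image is a real combination of $X_1$, $Y_1$, $X_2$ and $Z_1X_2$. The antilinear map $O\to Z_2\bar OZ_2$ sends $\xi\to\bar\xi$, fixes $X_1$, and reverses the sign of the other three operators. The image is therefore $qX_1$, with $q$ real and independent of $N$. Iterating over bins gives $V^\dagger\hat X_1V=q^{t/\tau}X_1$. By Eq. (S1), $q$ is an entire function of $\lambda$ and $\eta\lambda$.

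To expand $q$, we start from $X_1=X_2=1$. Then $(1-q)/2$ is the probability of finding $\hat X_1=-1$ after one bin. At first order, an error requires a missed sideband photon, which has probability $(1-\eta)\lambda/4$.

At second order we set $\eta=1$. The no-emission evolution flips $X_1$ with an amplitude that vanishes at first order over a full bin. It therefore contributes only $O(\lambda^3)$ to the error, and only the following two-event processes remain. We write $u=t/\tau$ and $\theta=2\pi u$. In the $X_1$ basis and the interaction picture,

$$
b_1=\frac12\begin{pmatrix}1&e^{-i\theta}\\-e^{i\theta}&-1\end{pmatrix}.
$$

Two photons emitted at $u$ and $u'$ leave $X_1=\pm1$ with amplitudes $\lambda\psi_\pm$, where

$$
\psi_+=\tfrac14\big(1-e^{-i|\theta-\theta'|}\big),\qquad\psi_-=\tfrac14\,\mathrm{sgn}(u-u')\big(e^{i\theta'}-e^{i\theta}\big).
$$

The total probability of each outcome is $\frac{\lambda^2}2\iint|\psi_\pm|^2$. The part with exactly one sideband photon is $\lambda^2\,\mathrm{Var}\,\phi_\pm$, where $\phi_\pm(u)=\int_0^1\psi_\pm\,du'$ and $\mathrm{Var}\,\phi=\int|\phi|^2-|\int\phi|^2$. We find

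$$
\phi_+=\frac14+\frac{i(1-\cos\theta)}{4\pi},\qquad\phi_-=\frac{e^{i\theta}-1}{4\pi i}-\frac{(2u-1)e^{i\theta}}4,
$$

with variances $1/(32\pi^2)$ and $1/48$. For the outcome $X_1=+1$, exactly one sideband photon is an error, which contributes $\lambda^2/(32\pi^2)$. For $X_1=-1$, any other count is an error, which contributes $\lambda^2(1/16-1/48)=\lambda^2/24$.

The last process is one photon together with a flip of $X_2$ at time $u$. The flip has probability $\lambda\,du/4$ and reverses the winding of the sideband phase. A photon that flips $X_1$ then enters the carrier mode with an amplitude of modulus $\sqrt\lambda\,(1-\cos\theta)/(2\pi)$. Integrating over $u$ gives $3\lambda^2/(32\pi^2)$. Altogether,

$$
q=1-\frac{(1-\eta)\lambda}2-\Big(\frac1{12}+\frac1{4\pi^2}\Big)\lambda^2+O\big((1-\eta)\lambda^2+\lambda^3\big),
$$

and $\Gamma_M=-\tau^{-1}\ln q$ yields Eq. (5).

## II. Comparison with ideal heralded jumps

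From here on we treat the dimerized chain and the network together. We use the interaction picture of $H$. It agrees with the Schrödinger picture at the end of each bin, since $e^{-iH\tau}=\pm1$. The bonds present at any time commute, so $b_j(t)$ and $W_j(t)$ act within lattice distance 2 of $j$.

A *cell* $(j,k)$ is cavity $j$ during step $k$, and it contains $M=\lceil\kappa/\lambda\rceil$ bins. We allow three settings for each cell.

- **re** (real): the loss of cavity $j$ and the term $W_j$ act as in Eq. (1).
- **id** (ideal): both are switched off. At the end of each bin we apply the isometry
$$U_j=\sqrt{1-\lambda/2}\;1\otimes|\mathrm{vac}\rangle+\sqrt\lambda\sum_mL_{j,m}\otimes|1_m\rangle,$$
where $|1_m\rangle$ is one detected photon in mode $m$.
- **si** (silent): as for id, with the terms $m\neq0$ deleted. Then $U_j^\dagger U_j=1-\lambda/4$.

The gates $U_j$ are applied in a fixed order of the sites. Every assignment of settings defines a contraction, and assigning re everywhere gives $V$. We extend this definition multilinearly to combinations such as $\mathrm{re}-\mathrm{id}$. A set of cells is *sparse* if any two of its cells in the same step are at distance at least 9.

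**Lemma.** *Let $\delta\le1/(4\pi)$. Let each cell of a sparse set $A$ carry $\mathrm{re}-\mathrm{id}$ or $\mathrm{si}$, and let every other cell carry any one setting. The resulting operator has norm at most $\epsilon^{|A|}$, where*

$$
\epsilon^2=\max\{C_0(\kappa+1)\delta,\;e^{-\kappa/4}\} \tag{S2}
$$

*and $C_0$ depends only on the lattice.*

*Proof.* Let $A_1$ be the cells of $A$ that carry $\mathrm{re}-\mathrm{id}$, and $A_2$ the others. We compute the squared norm of the image of a state by tracing out the light bin by bin. This gives compositions of maps

$$
\Phi(\rho)=\mathrm{Tr}_{\rm light}\,V_{\rm bin}\,\rho\,V_{\rm bin}'^{\,\dagger},
$$

in which each site has one setting on the ket side and one on the bra side. The diamond norm of $\Phi$ is at most $\|V_{\rm bin}\|\|V'_{\rm bin}\|$.

In a cell of $A_1$, the combination $(\mathrm{re}-\mathrm{id},\mathrm{re}-\mathrm{id})$ is a signed sum of three differences $(\sigma,\sigma')-(\mathrm{id},\mathrm{id})$, with $(\sigma,\sigma')=(\mathrm{re},\mathrm{re})$, $(\mathrm{re},\mathrm{id})$ or $(\mathrm{id},\mathrm{re})$. We telescope each difference over the $M$ bins of its cell. This produces $(3M)^{|A_1|}$ terms. In each term, every cell of $A_1$ has a difference in exactly one bin and definite settings in its other bins.

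Consider one bin with differences at a set $I$ of sites. For $j\in I$, multiply $\Gamma$ and $W_i$ by a complex number $z_j$ at all sites $i$ within distance 4 of $j$. These balls are disjoint and contain no other cell of $A$. Emission amplitudes scale as $\sqrt{z_j}$, and we use conjugate parameters in $V'_{\rm bin}$. The trace pairs equal photon numbers at each site, so $\Phi$ is analytic in $z_j$ on the disk

$$
|z_j|\le R=(\lambda+w\tau)^{-1}.
$$

Equation (6) gives $R\ge2$ and $R^{-2}\le2\pi\lambda\delta$.

On this disk, a scaled real site increases the squared norm of a state at a relative rate of at most $2|z_j|(\Gamma+w)$. A scaled gate has $\|U_i\|^2\le|1-\lambda z_j/2|+\lambda|z_j|/2\le2$. Each scaled site thus multiplies the bound on $\|V_{\rm bin}\|$ by at most $e$. Each ball multiplies the bound on $\Phi$ by at most $e^{2\nu}$, where $\nu$ is the largest number of sites in a ball.

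We now expand the difference at $j$ in powers of $z_j$. The constant term vanishes, because all settings coincide when site $j$ is off. The linear term is a sum over the sites of the ball, each taken with the rest of the ball off, and only site $j$ survives the difference. Its support is then disjoint from that of every other active site, so its contribution is a tensor factor.

By Eq. (3), the bin average of $b_j^\dagger b_j$ is $1/2$, and the amplitude for emission into mode $m$ is $\sqrt\lambda L_{j,m}$ at lowest order. Write $\mathcal J\rho=\sum_mL_{j,m}\rho L_{j,m}^\dagger$, and let $\bar W$ be the bin average of $W_j$. The linear terms are

$$
\begin{aligned}
(\mathrm{id},\mathrm{id}):&\quad\lambda(\mathcal J\rho-\rho/2),\\
(\mathrm{re},\mathrm{re}):&\quad\lambda(\mathcal J\rho-\rho/2)-i\tau[\bar W,\rho],\\
(\mathrm{re},\mathrm{id}):&\quad\lambda(\sqrt\eta\,\mathcal J\rho-\rho/2)-i\tau\bar W\rho,
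\end{aligned}
$$

and similarly for $(\mathrm{id},\mathrm{re})$. Since $\|\mathcal J\|_\diamond=1/2$, each difference has norm at most $\lambda(1-\eta)/2+2\tau\bar w\le2\lambda\delta$.

For each $j\in I$, split the series at $z_j=1$ into its linear term and the remainder. The linear terms factor out as just described. Cauchy's estimate on the polydisk of the other variables bounds each remainder by a factor

$$
2e^{2\nu}\sum_{n\ge2}R^{-n}\le8\pi e^{2\nu}\lambda\delta .
$$

The bin therefore contributes at most $(C_1\lambda\delta)^{|I|}$, with $C_1=2+8\pi e^{2\nu}$. It also contributes $1-\lambda/4$ for each cell of $A_2$ in that step, since those sites are never scaled. Multiplying over bins and summing the terms bounds the squared norm by

$$
(3MC_1\lambda\delta)^{|A_1|}(1-\lambda/4)^{M|A_2|}.
$$

As $\kappa\le M\lambda\le\kappa+1$, Eq. (S2) follows with $C_0=3C_1$. ∎

Choosing $\kappa$ large and then $\delta$ small makes $\epsilon$ as small as we wish.

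## III. Decoding the photon record

Let $r$ denote all photon counts together with the final readout. From the counts of step $k$ we form the product $R_k$ of the Pauli operators heralded according to Eq. (3). For each active bond $a$, we read a value $s_{a,k}=\pm1$ from the first sideband photon emitted at either of its ends. Photons in the same bin are ordered as the gates are. If there is no such photon, or if the ideal gates could not produce the counts, we apply any fixed rule that uses only the cavities concerned.

Call $\mathrm{id}-\mathrm{si}$ a *good* cell. It is an ideal cell projected onto at least one sideband photon. Call the remainder, $\mathrm{re}-\mathrm{id}+\mathrm{si}$, a *faulty* cell. Then $V=\sum_FV_F$, where $F$ is the set of faulty cells.

**Form of one step.** Fix $F$ and $r$, and move the Pauli operators heralded by good cells to the left. Consider a bond whose ends are both farther than 2 from all faulty cells of the step. Its projectors commute with all remaining operators and multiply to $(1+s_{a,k}S_a)/2$ or to zero. Everything else acts within distance 3 of a faulty cell.

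Expand that part in Pauli strings, and insert $1=\sum_\pm(1\pm S_a)/2$ for each of the other bonds. The step becomes a linear combination of operators

$$
\mathcal T_k=R_k\,O_k\prod_a\tfrac12\big(1+u_{a,k}\,s_{a,k}S_a\big), \tag{S3}
$$

with coefficients in the space of the undetected light. Here $O_k$ is an unknown Pauli string, and $u_{a,k}=-1$ marks a misreported bond. Both kinds of error lie within distance 3 of a faulty cell of step $k$.

**Flows.** Fix a type, $X$ or $Y$. A *flow* is a sequence of strings $Q_0,Q_1,\dots$ of that type with two properties. First, $Q_{k-1}$ commutes with the bonds of step $k$. Second, $Q_k=Q_{k-1}\prod_{a\in g_k}S_a$ for some set $g_k$ of bonds of that step and type.

Equation (S3) gives $Q_k\mathcal T_k=\pm\mathcal T_kQ_{k-1}$. The sign is a known function of $r$, multiplied by $-1$ for each misreported bond in $g_k$ and for each site at which $O_k$ anticommutes with $Q_k$. We call these elementary errors *links*: a bond link $(a,k)$ or a site link $(j,k)$.

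A *detector* is a flow that starts from the identity or an initial stabilizer, and ends at the identity or an operator in the final readout. The record $r$ determines whether a detector has been flipped. A term with error links $E$ annihilates the initial code space unless the set $\partial E$ of detectors that it flips is the observed one.

For each logical operator $Q$ we give detectors and a logical flow starting at $Q$ with the following properties.

1. Each link flips at most two detectors. Links that share a detector are within distance 3 in space and 4 in step number.
2. Any set of links that flips the logical flow but no detector has at least $d$ elements.

**The chain.** The logical flow is $Q_k=X_1$, and $d=N$. The detector $(a,k)$ compares bond $a$ in steps $k$ and $k+1$, with the preparation and the final readout serving as the first and last values. Property 1 is immediate.

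Suppose that a set of links flips no detector. Summing over all detectors of the bond $(j,j+1)$ shows that the numbers of site links at $j$ and at $j+1$ have equal parity. If the set flips the logical flow, this number is odd at site 1 and hence at every site. This proves property 2.

**The network.** We follow the code of Ref. [19], with colors taken mod 3. Let step $k$ have the chosen type, and let $h$ be a hexagon of color $k+2$. Its edges have colors $k$ and $k+1$. Its hexagon operator is the product of its three bonds in step $k$, and again of its three bonds in step $k+4$. It commutes with all bonds of the steps in between. This defines a detector $(h,k)$, which we truncate at the initial and final times if necessary.

For a noncontractible loop $\ell$ of the honeycomb lattice, let $Q_k=Q_{k+1}$ be the string on the endpoints of the edges of $\ell$ of color $k+1$. Multiplying by the bonds of $\ell$ in step $k+2$ gives the string on its edges of color $k+3$, because each vertex of $\ell$ meets two edges of different colors. This is the logical flow.

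These strings commute with all hexagon operators. At any time, the $X$ and $Y$ strings use different colors. The parity of their overlap is then the cup product of the two loops on the dual triangulation, which is their intersection number mod 2. The two cycles of the torus therefore give two logical qubits at all times.

A site link after step $k$ or $k+1$ flips the detectors of the two hexagons at that site with colors $k$ and $k+2$. These hexagons share the edge of color $k+1$ at that site. A bond link in step $k$ flips the detectors $(h,k)$ and $(h',k-4)$ of the two hexagons that share that bond. This proves property 1.

In both cases, the link flips the logical flow exactly when the shared edge lies on $\ell$. A set of links that flips no detector thus projects to a cycle of the dual lattice. If it flips the logical flow, that cycle crosses $\ell$ an odd number of times and has length at least $d$. This proves property 2.

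**The decoder.** Let $C(r)$ be a smallest set of links that flips the observed detectors. By property 1, it can be found by minimum-weight matching. We define $\hat Q$ as the last string of the logical flow, multiplied by the known sign of the flow and by $-1$ if $C(r)$ flips it. A term with errors $E$ contributes nothing to $\hat QV-VQ$ unless $E+C(r)$, taken mod 2, flips the logical flow.

## IV. Bound on the logical error

The last step combines cluster counting [21] with a resummation of all cells outside the clusters, as developed for coherent noise in Ref. [22]. Those works assume weak noise in a discrete circuit. Here the Lemma takes the place of that assumption, so we give the argument in full.

Assign each link to a cell of its step, using one endpoint in the case of a bond. Call two cells adjacent if they are within distance 9 in space and 4 in step number. This graph has degree at most a constant $D$.

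Fix $F$, $r$, and a nonzero term with errors $E$. Consider the connected components $\Lambda$ of the set consisting of $F$ and the cells of $C(r)$. Attach each link of $E$ to a faulty cell of its step within distance 3. By property 1, links that belong to different components share no detector. Hence $\partial E_\Lambda=\partial C_\Lambda$ for every $\Lambda$, and the minimality of $C$ gives

$$
|C_\Lambda|\le|E_\Lambda|\le\nu_1|F\cap\Lambda|,
$$

where the constant $\nu_1$ bounds the number of links attached to one cell. It follows that $|F\cap\Lambda|\ge\beta|\Lambda|$, with $\beta=1/(1+\nu_1)$.

If the decoder fails, $E_\Lambda+C_\Lambda$ flips the logical flow for some $\Lambda$. Property 2 then gives $|\Lambda|\ge cd$, with $c=1/(2\nu_1)$. Call a pair $(\Lambda,A)$ *bad* if $\Lambda$ is connected, $A\subseteq\Lambda$, $|\Lambda|\ge cd$, and $|A|\ge\beta|\Lambda|$. We have shown that $(F,r)$ contributes to $\hat QV-VQ$ only if some component forms a bad pair with $A=F\cap\Lambda$.

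By inclusion–exclusion, the indicator of this event equals

$$
\sum_{\mathcal F\neq\emptyset}(-1)^{|\mathcal F|+1}\prod_{(\Lambda,A)\in\mathcal F}\mathbf 1\big[\Lambda\text{ is a component and }F\cap\Lambda=A\big], \tag{S4}
$$

where $\mathcal F$ runs over families of disjoint bad pairs. Let $\Lambda^+$ be $\Lambda$ together with its neighbors. Each indicator in Eq. (S4) is a product of two conditions:

- The condition on $F$ is $F\cap\Lambda^+=A$.
- The condition on $r$ is that the cells of $C(r)$ cover $\Lambda\setminus A$ and avoid $\Lambda^+\setminus\Lambda$.

For a fixed family, the sum over $r$ gives an orthogonal projector that commutes with $\hat Q$. The sum over $F$ gives one operator, which is faulty on the sets $A$, good on the rest of the sets $\Lambda^+$, and real everywhere else.

Let $\nu_2$ be the largest number of sites in a ball of radius 8. A greedy choice gives a sparse subset containing at least a fraction $1/\nu_2$ of the faulty cells. On this subset we write each cell as $(\mathrm{re}-\mathrm{id})+\mathrm{si}$. We expand every other constrained cell into its two or three settings. For $\epsilon\le1$, the Lemma bounds the norm of the operator by

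$$
\prod_{(\Lambda,A)\in\mathcal F}\big(3^{D+1}\epsilon^{\beta/\nu_2}\big)^{|\Lambda|}.
$$

There are $Nt/T\le N\Gamma t/\kappa$ cells. Each belongs to at most $(eD)^s$ connected sets of size $s$, and each such set has at most $2^s$ subsets $A$. Using Eq. (S2), choose first $\kappa\ge6$ and then $\delta_0\le1/(4\pi)$ so that

$$
2eD\,3^{D+1}\epsilon^{\beta/\nu_2}\le e^{-1}\qquad\text{for all }\delta\le\delta_0 .
$$

The total weight of all bad pairs is then at most

$$
\frac{N\Gamma t}\kappa\sum_{s\ge cd}e^{-s}\le y\equiv\frac{2N\Gamma t}\kappa\,e^{-cd}.
$$

Summing over families in Eq. (S4) gives $\|(\hat QV-VQ)\psi\|\le2(e^y-1)$. For $y\le1$, this implies $p_Q\le(e^y-1)^2\le3y$. For $y>1$, the bound $p_Q\le3y$ holds because $p_Q\le1$. Since $\kappa\ge6$, we obtain

$$
p_Q\le N\Gamma t\,e^{-cd},
$$

which is Eq. (7) for the chain and Eq. (8) for the network.
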